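# Products of infinite sets in amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Su, and independently Ackelsberg, Jamneshan and Shalom, showed that dense subsets of countably infinite abelian groups contain sums of $k$ infinite sets. We study products of $k$ infinite sets in a countable amenable group, with density taken along a two-sided Følner sequence. In every such group we find a product $B_1\cdots B_k$ inside a bounded number of translates $gAh$ of a dense set $A$, with $gh$ in the commutator subgroup. For abelian groups these translates all equal $A$. For minimally almost periodic groups, including all infinite simple amenable groups, no translates are needed, and one sequence of infinite sets has all of its ordered finite products in $A$. This answers a question of Ackelsberg, Jamneshan and Shalom for these groups.

## 1. Introduction

Moreira, Richter and Robertson [MRR] proved that a subset of a countably infinite amenable group with positive density along a two-sided Følner sequence contains a product of two infinite sets. For $k$ sets, the corresponding statement was proved in the integers by Kra, Moreira, Richter and Robertson [KMRR1]. It was proved in all countably infinite abelian groups by Li and Su [LS] and by Ackelsberg, Jamneshan and Shalom [AJS]. We go beyond the abelian setting.

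A group is *minimally almost periodic* if all of its finite-dimensional unitary representations are trivial.

**Main Theorem.** *Let $G$ be a countably infinite amenable group, and let $A\subset G$ have upper density $\delta>0$ along a two-sided Følner sequence.*

*(i) Let $k,r\ge1$ satisfy $(1-\delta)^r<1/k!$. There are infinite sets $B_1,\dots,B_k\subset G$ and elements $g_i,h_i$ with $g_ih_i\in[G,G]$ such that*
$$B_1B_2\cdots B_k\subset g_1Ah_1\cup\dots\cup g_rAh_r .$$

*(ii) If $G$ is minimally almost periodic, there are infinite sets $B_1,B_2,\ldots\subset G$ such that*
$$B_{i_1}B_{i_2}\cdots B_{i_k}\subset A\qquad\text{for all }k\ge1\text{ and all }i_1<\dots<i_k .$$

For abelian $G$, part (i) is the main theorem of [LS], which is an input to its proof. Part (ii) is the harder result and uses no earlier sumset theorem. Its conclusion fails for some $A$ in every amenable group that is not minimally almost periodic. We have not been able to remove the translates from (i) in general; the obstacle is described in §2.9.

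**Conventions.** A *mean* on a countable set $V$ is a positive linear functional $m$ on $\ell^\infty(V)$ with $m(1)=1$, written as an integral. It is *diffuse* if it vanishes on finite sets. A mean on $G$ is *invariant* if it is both left and right invariant; it is then diffuse. An ultrafilter limit along the Følner sequence gives an invariant mean with $m(A)=\delta$, and we use only this mean. Compact spaces are metrizable, and actions on them are continuous.

**Organisation.** We discuss the question and the strategy in §§2.1–2.2. In §§2.3–2.4 we give a criterion for a function to equal $1$ on an infinite box. Part (ii) is proved in §§2.5–2.7 and part (i) in §2.8.

## 2. Products of $k$ infinite sets in countable amenable groups

### 2.1. The question and the result

**Question** ([AJS, §1]). Let $G$ be an infinite amenable group and $k\ge1$. Does every set of positive density along a two-sided Følner sequence contain a product of $k$ infinite sets?

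The case $k=3$ was asked in [KMRR2, Question 5.19].

**Corollary 2.1.** *The answer is positive for every $k$ if $G$ is countable and has a minimally almost periodic subgroup $N$ of finite index.*

*Proof.* The normalised restriction of $m$ to $N$ is an invariant mean on $N$, and it is positive on $t^{-1}A\cap N$ for some $t$. Apply (ii), which we prove for arbitrary invariant means, and replace $B_1$ by $tB_1$. ∎

**Remark 2.2 (Examples and sharpness).** An infinite simple amenable group is minimally almost periodic. Indeed, a nontrivial finite-dimensional representation would be faithful, and the Tits alternative would make the group virtually solvable. So Corollary 2.1 covers the finitary symmetric group, the groups $\mathrm{PSL}_n(\overline{\mathbb F}_p)$, and the finitely generated simple groups of [JM].

Conversely, let $\pi$ be a finite-dimensional unitary representation with $\pi(g)\ne1$. The preimage $A$ of a small ball around $\pi(g)$ is syndetic and satisfies $A\cap AA=\emptyset$. So the conclusion of (ii) fails for this set.

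**Remark 2.3 (Previously known cases).** Apart from the results quoted above, the closest precedents are the following.

(a) Bergelson and Furstenberg [BF] showed that dense subsets of minimally almost periodic amenable groups contain all ordered finite products of an infinite sequence. This corresponds to (ii) with singletons $B_i$. Bergelson, Christopherson, Robertson and Zorin-Kranich [BCRZ] proved a two-sided version, in which each new term may be multiplied on either side of the earlier ones.

(b) In the integers, Hernández, Kousek and Radić [HKR] found infinite sets $B_i$ with $B_1+\dots+B_k\subset A$ for all $k$ at once.

(c) Di Nasso, Goldbring, Jin, Leth, Lupini and Mahlburg [DGJ] found $B+C$ in the union of two translates of any dense set of integers. Part (i) is a statement of the same kind.

### 2.2. Strategy of the proof

*Limits in all orders.* A function $F(x_1,\dots,x_k)$ equals $1$ on a product of infinite sets if, for suitable nonprincipal ultrafilters, all of its $k!$ iterated limits equal $1$. We choose the ultrafilters at random according to given means. Iterated limits need not be measurable functions of the ultrafilters, so we reveal them one at a time. The resulting law does not depend on the order of revelation. We write $p(F)$ for the probability that all $k!$ limits equal $1$. Part (i) follows from a union bound, for means built from an abelian sumset.

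*Splitting a variable.* For (ii) we show that $p$ stays positive when one variable $w$ is replaced by a product $xz$. The difficulty comes from orders in which other limits are taken between those in $x$ and $z$. Weak mixing shows that the later of these two limits replaces the data produced so far by a fresh sample from its ergodic component.

*Twins.* The same effect is obtained by using two *twin* copies of each other variable, one before that limit and one after it. Twins are exchangeable, so positivity follows from the Cauchy–Schwarz inequality.

### 2.3. Notation and standard facts

We use the following facts.

**(E1)** If a countable group acts on a compact space, there is an invariant Borel map $\xi\mapsto\mathsf e(\xi)$ into probability measures that gives the ergodic decomposition of every invariant measure [V]. Thus, if $\xi$ has invariant law, then $\mathsf e(\xi)$ is almost surely ergodic and is the law of $\xi$ given $\mathsf e(\xi)$. The map $\mathsf e$ commutes almost surely with equivariant maps.

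**(E2)** If $D_0,D_1,\ldots$ is an exchangeable sequence of events, then $\mathbb P(D_0\cap D_1)\ge\mathbb P(D_0)^2$.

**(E3)** For a unitary representation $\pi$ and an invariant mean $m$, we have $\int\langle\pi(g^{\pm1})u,v\rangle\,dm(g)=\langle Pu,v\rangle$, where $P$ projects onto the invariant vectors. Every ergodic action of a minimally almost periodic group is weakly mixing, so its Cartesian square is ergodic.

*Limits along a mean.* Let $\xi$ be a random point of a compact space, $m$ a mean on $V$, and $(q_b)_{b\in V}$ Borel maps into a compact space. An *$m$-limit* of $(q_b(\xi))$ is a random point $a$, coupled with $\xi$, such that
$$\mathbb E[u(\xi)\phi(a)]=\int\mathbb E[u(\xi)\phi(q_b(\xi))]\,dm(b)\tag{1}$$
for bounded Borel $u$ and continuous $\phi$. The Riesz theorem gives a unique joint law satisfying (1) for continuous $u$. The identity extends to Borel $u$ by $L^1$ approximation. We need two properties.

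**(L1)** Suppose $f$ is continuous and all $f(q_b(\xi))$ are functions of some $\xi'=\xi'(\xi)$. Then $f(a)$ is an $m$-limit of these functions, and it is conditionally independent of $\xi$ given $\xi'$. Indeed, in (1) we may then replace $u$ by $\mathbb E(u\mid\xi')$.

**(L2)** If $m$ is diffuse, then $a$ is almost surely a cluster point of $(q_b(\xi))_{b\in V}$. To see this, take a basic open set $O$ and a finite set $V_0$. Apply (1) with $\phi\ge0$ positive exactly on $O$, and with $u$ the indicator of the event that $q_b(\xi)\notin O$ for all $b\notin V_0$.

**Lemma 2.4.** *Let $G$ be minimally almost periodic with invariant mean $m$. Let $\xi$ have $G$-invariant law, and let each $q_g$ be a $G$-invariant map. If $(a,\xi^*)$ is an $m$-limit of $(q_g(\xi),g\xi)$, or of $(q_g(\xi),g^{-1}\xi)$, then $\xi^*$ has law $\mathsf e(\xi)$ given $(\xi,a)$.*

*Proof.* For real continuous $\psi$ put $\psi_0(\xi)=\psi(\xi)-\int\psi\,d\mathsf e(\xi)$. We must show that
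$$\int\mathbb E[u(\xi)\phi(q_g(\xi))\psi_0(g^{\pm1}\xi)]\,dm(g)=0$$
for real $u$ and $|\phi|\le1$. Condition on the invariant $\sigma$-algebra and apply Cauchy–Schwarz. The square of the left side is at most
$$\int\mathbb E[u(\xi)u(\xi')\psi_0(g^{\pm1}\xi)\psi_0(g^{\pm1}\xi')]\,dm(g),$$
where $\xi'$ has law $\mathsf e(\xi)$ given $\xi$. This vanishes by (E3), because $\mathsf e(\xi)\otimes\mathsf e(\xi)$ is ergodic. ∎

### 2.4. Random iterated limits and the box criterion

Consider a countable rooted forest in which each node $c$ takes values in a compact space. Roots have fixed values. Every other node has an *owner*, and the owners along any branch are distinct. A countable group $H$, possibly trivial, acts on all the spaces and fixes the root values. For a set $C$ of nodes, $\hat C$ denotes the set of their parents. A set is *closed* if it contains the parents of its nodes.

A *rule* for an owner assigns, to each finite set $C$ of its nodes and each invariant law of $\xi_{\hat C}$, an invariant extension to a law of $(\xi_{\hat C},\xi_C)$. We require *coherence*: for $C'\subset C$, the pair $(\xi_{\hat C'},\xi_{C'})$ also obeys the rule, and $\xi_{C'}$ is conditionally independent of $\xi_{\hat C}$ given $\xi_{\hat C'}$.

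**Lemma 2.5.** *Given a rule for each owner, there is a unique invariant law of $(\xi_c)$ with the following properties. Let $\mathcal C$ be finite and closed, and let $C$ consist of the nodes of $\mathcal C$ with a given owner.*

*(P1) Given the nodes of $\mathcal C$ that are neither in $C$ nor descended from $C$, the conditional law of $\xi_C$ is the one prescribed by the rule.*

*(P2) If $c\in C$ is a leaf of $\mathcal C$, then $\xi_c$ is conditionally independent of $\xi_{\mathcal C\setminus c}$ given $\xi_{\hat C}$ and $\xi_{C\setminus c}$.*

*Proof.* We construct compatible laws $P_{\mathcal C}$ by induction on $|\mathcal C|$ and then apply Kolmogorov's theorem. Let $c\in C$ be a leaf. By induction and coherence, under $P_{\mathcal C\setminus c}$ the pair $(\xi_{\hat C},\xi_{C\setminus c})$ has the marginal prescribed by the rule for $C$. So we can draw $\xi_c$ from this rule, conditioned on that pair. This is the only extension allowed by (P1) and (P2). It is invariant, being a relatively independent joining of invariant laws.

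The result does not depend on the leaf. Two leaves $c,d$ give the two ways of adding $c$ and $d$ successively to $P_{\mathcal C\setminus\{c,d\}}$. If they have the same owner, both ways draw $(\xi_c,\xi_d)$ from the rule for $C$ conditioned on $\xi_{\hat C}$ and $\xi_{C\setminus\{c,d\}}$. If the owners differ, neither conditional law involves the other leaf, so the two steps commute.

This gives (P2), and it gives (P1) for every owner of a leaf. For any other owner, (P1) concerns a proper closed subset and holds by induction. ∎

By uniqueness, the restriction of this law to a closed set of nodes is the law determined by the restricted rules.

Now let $m_i$ be a diffuse mean on $V_i$ for each $i$ in a finite set $I$. Let $F$ map $\prod_iV_i$ to a compact space. A *word* is a sequence of distinct letters of $I$, and it is *full* if it uses all of them. Take the words as nodes, with $\tau i$ a child of $\tau$ owned by $i$. The value $\xi_\tau$ is a function of the variables not in $\tau$, and $\xi_\emptyset=F$. The rule for $i$ takes the joint $m_i$-limit of the functions $\xi_\tau|_{x_i=b}$. It is coherent by (L1). We call $(\xi_\tau)$ the *array* of $F$.

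Countably many functions can be treated together, with one tree for each. By (P1) and (L2), almost surely there are nonprincipal ultrafilters $\mathcal U_i$ such that
$$\xi_{\tau i}=\lim_{b\to\mathcal U_i}\xi_\tau|_{x_i=b}\tag{2}$$
for all words and all the functions at once. The first letter of a word thus marks the innermost limit.

For $F$ with values in $\{0,1\}$, define
$$p(F)=\mathbb P(\xi_\sigma=1\text{ for every full word }\sigma).$$
Repeated use of (1) gives, for a full word $\sigma=i_1\cdots i_k$,
$$\mathbb P(\xi_\sigma=1)=\int\cdots\int F\,dm_{i_1}\cdots dm_{i_k}.\tag{3}$$

**Proposition 2.6 (Box criterion).** *Suppose $p(F)>0$. For each $i$ there are infinitely many $b\in V_i$ with $p(F\cdot F|_{x_i=b})>0$. Consequently $F=1$ on a product of infinite sets $B_i\subset V_i$.*

*Proof.* Form the joint array of $F$ and all the functions $F\cdot F|_{x_i=b}$. By (2), the entry of the latter at a full word $\sigma$ is $\xi_\sigma\,\xi_{\tau}(b)$, where $\tau$ is $\sigma$ with $i$ deleted. If all full entries of $F$ equal $1$, then for $\mathcal U_i$-most $b$ we have $\xi_\tau(b)=\xi_{\tau i}=1$ for all such $\tau$. The first claim follows from countable additivity.

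Apply it repeatedly, cycling through $I$ and always taking a new element. After finite sets $B_i$ have been chosen, the current function is the product of $F$ over $\prod_i(B_i\cup\{x_i\})$. It is not identically zero, so $F=1$ on $\prod_iB_i$. ∎

### 2.5. Twin limits

Let $H$ act on compact spaces $\Xi$ and $Z$, and let $q_b\colon\Xi\to Z$ be continuous equivariant maps. Let $m$ be a diffuse mean on the indices $b$, and let $\xi\in\Xi$ have invariant law. Put
$$\eta_b=(\mathrm{id},q_b)_*\mathsf e(\xi),$$
and let $\eta$ be an $m$-limit of $(\eta_b)$ in the space of probability measures on $\Xi\times Z$.

By (L2), $\eta$ is invariant and has first marginal $\mathsf e(\xi)$. By (L1), it is independent of $\xi$ given $\mathsf e(\xi)$. Given $(\xi,\eta)$, draw $a^0,a^1,\ldots$ independently from the disintegration $\eta(\cdot\mid\xi)$. We call these the *twin limits* of $(q_b(\xi))$. Their joint law with $\xi$ is invariant, and given $\eta$ each pair $(\xi,a^n)$ has law $\eta$.

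**Lemma 2.7.** *Each $a^n$ is an $m$-limit of $(q_b(\xi))$. Suppose further that $f\colon\Xi\to\Xi'$, $f'\colon Z\to Z'$ and $q'_b\colon\Xi'\to Z'$ are continuous and equivariant, with $f'q_b=q'_bf$. Put $\xi'=f(\xi)$.*

*(a) The points $f'(a^n)$ are twin limits of $(q'_b(\xi'))$, and jointly they are independent of $\xi$ given $\xi'$.*

*(b) Put $a'=f'(a^1)$ and $\zeta=\mathsf e(\xi',a')$. Let $(\xi^\circ,a^\circ)$ have law $\zeta$ given all the preceding variables. Then $(a^0,a^\circ)$ is an $m$-limit of $(q_b(\xi),q'_b(\xi^\circ))$.*

*(c) The laws of $a^0$ given $(\xi,a')$ and given $(\xi,\xi^\circ,a^\circ)$ both equal its law given $(\xi,\zeta)$.*

*Proof.* For continuous $\phi$,
$$\mathbb E\phi(\xi,a^n)=\mathbb E\eta(\phi)=\int\mathbb E\eta_b(\phi)\,dm(b)=\int\mathbb E\phi(\xi,q_b(\xi))\,dm(b).$$
This is the first claim.

(a) Let $\eta'_b$ and $\eta'$ be the images of $\eta_b$ and $\eta$ under $f\times f'$. Each $\eta'_b$ depends only on $\xi'$. By (L1), $\eta'$ is their $m$-limit and is independent of $\xi$ given $\xi'$.

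For bounded Borel $u$ on $\Xi$, put $u_0=u-\mathbb E_{\mathsf e(\xi)}(u\mid f)$. For continuous $\psi$ on $Z'$, the function $u_0\otimes(\psi\circ f')$ has integral zero under every $\eta_b$. These measures have a common first marginal, so the same holds under their cluster point $\eta$. Therefore
$$f'_*\eta(\cdot\mid\xi)=\eta'(\cdot\mid\xi'),\tag{4}$$
and (a) follows.

(b) Condition on $\eta$. Then $(\xi,a^1)$ has invariant law, $\xi$ has ergodic law, and $\zeta$ is an invariant function of $(\xi,a^1)$. Hence $\zeta$ is independent of $\xi$. Since $a^0$ and $a^1$ are independent given $\xi$, the measure $\zeta$ is independent of $(\xi,a^0)$. Its average is $\eta'$.

Thus, given $\eta$, the pairs $(\xi,a^0)$ and $(\xi^\circ,a^\circ)$ are independent, with laws $\eta$ and $\eta'$. In particular, $\xi$ and $\xi^\circ$ are independent given $\mathsf e(\xi)$, with laws $\mathsf e(\xi)$ and $\mathsf e(\xi')$. For continuous $\phi,\psi$ we obtain
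$$\begin{aligned}\mathbb E[\phi(\xi,a^0)\psi(\xi^\circ,a^\circ)]&=\mathbb E[\eta(\phi)\eta'(\psi)]=\int\mathbb E[\eta_b(\phi)\eta'_b(\psi)]\,dm(b)\\&=\int\mathbb E[\phi(\xi,q_b(\xi))\psi(\xi^\circ,q'_b(\xi^\circ))]\,dm(b).\end{aligned}$$

(c) By (4), given $\eta$ and $\xi'$, the point $a'$ is independent of $(\xi,a^0)$. Given $\eta$ and $\zeta$, the pair $(\xi',a')$ has law $\zeta$. So the law of $a'$ given $(\eta,\xi,a^0,\zeta)$ is $\zeta(\cdot\mid\xi')$. Hence $a'$ and $a^0$ are independent given $(\xi,\zeta)$. Since $(\xi,a')$ determines $\zeta$, this proves the first equality. The second holds because $(\xi^\circ,a^\circ)$ determines $\zeta=\mathsf e(\xi^\circ,a^\circ)$ and is independent of the other variables given $\zeta$. ∎

### 2.6. Splitting a variable

In this subsection $G$ is minimally almost periodic, and every variable carries the invariant mean $m$.

**Proposition 2.8 (Induction step).** *Let $S$ be finite, and let $F\colon G^S\times G\to\{0,1\}$ satisfy $p(F)>0$. Then $p(F^+)>0$, where*
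$$F^+(\mathbf y,x,z)=F(\mathbf y,x)\,F(\mathbf y,z)\,F(\mathbf y,xz).$$

*Proof.* Let $Z=\{0,1\}^{G\times G}$, with left and right actions $(gvh)(g',h')=v(g'g,hh')$. Let $E=\{v:v(1,1)=1\}$. Put $\tilde F(\mathbf y,w)=(F(\mathbf y,gwh))_{g,h}$, so that $\tilde F(\mathbf y,gwh)=g\tilde F(\mathbf y,w)h$.

Consider the array of $\tilde F(\mathbf y,xz)$, with letters $S\cup\{x,z\}$. By (2), nothing is lost by setting the free variables $x,z$ of each entry equal to $1$, and we do so. The owner $x$ then takes limits of $b\xi_\tau$, and the owner $z$ takes limits of $\xi_\tau b$. We use $\alpha,\beta,\gamma$ for words in $S$, possibly empty. We have $b\xi_\alpha=\xi_\alpha b$, and we restrict the value spaces of these nodes accordingly.

Let $Y$ be the part of the array indexed by the words $\alpha$, $\alpha x\beta$ and $\alpha z\beta$. Write $Y\in D$ if $\xi_{\alpha x\beta}$ and $\xi_{\alpha z\beta}$ lie in $E$ whenever $\alpha\beta$ uses all of $S$. By (2), it suffices to prove
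$$\mathbb P(Y\in D\text{ and }\xi_\sigma\in E\text{ for every full word }\sigma)>0.\tag{5}$$
The conditions on the $x$-words and on the $z$-words in $D$ each have probability $p(F)$. We may adjoin infinitely many further letters with the same role as $x$ and $z$ in $Y$, allowing at most one such letter per word. The corresponding conditions are exchangeable, so (E2) gives $\mathbb P(Y\in D)\ge p(F)^2$.

*Step 1: the second limit resamples.* Let $H=G\times G$ act on $Y$ by
$$\xi_\alpha\mapsto\xi_\alpha,\qquad\xi_{\alpha x\beta}\mapsto\xi_{\alpha x\beta}\,g^{-1},\qquad\xi_{\alpha z\beta}\mapsto h\,\xi_{\alpha z\beta}.$$
The rules for $x$ and $z$ on these nodes are invariant because $m$ is right and left invariant. The other rules take limits of equivariant maps. Hence $Y$ has invariant law.

Let $Y'$ be the array of the same shape as $Y$ whose entries are $\xi_\alpha$, $\xi_{\alpha x\beta z}$ and $\xi_{\alpha z\beta x}$. After $Y$ has been drawn, draw the remaining nodes owned by $z$, and then those owned by $x$. Apply Lemma 2.4 to each owner, with the maps $\xi_\alpha b$ in the role of the invariant maps $q_b$. It shows that, given $Y$, the two new families are independent samples from the ergodic components of $(\xi_{\alpha x\beta})$ and of $(\xi_{\alpha z\beta})$. The two factors of $H$ act on separate coordinates, so $\mathsf e(Y)$ is the product of these components and the point mass at $(\xi_\alpha)$. Therefore
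$$Y'\text{ has law }\mathsf e(Y)\text{ given }Y.\tag{6}$$

*Step 2: the twin array.* Form a new tree from the words of $Y$ by giving a label in $\{0,1,2,\dots\}$ to each letter of $S$ that follows $x$ or $z$. The value spaces, the action of $H$ and the rules for $x,z$ are as in $Y$.

An owner $y\in S$ now takes the twin limits of the joint family $(\xi_\tau|_{y=b})_\tau$, where $\tau$ ranges over the relevant parents. The node $\tau y^n$ receives the $\tau$-coordinate of $a^n$. An unlabelled node $\alpha y$ may use any $a^n$. Indeed, $H$ fixes $\xi_\alpha$, so this coordinate is deterministic under each $\eta_b$ and hence under $\eta$.

These rules are coherent by Lemma 2.7(a). Let $T$ be the array given by Lemma 2.5. For each $y$ separately, its law is invariant under permutations of the labels of $y$. If we fix one label for each $y$, the resulting subarray has the law of $Y$, because each twin is an $m$-limit.

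Let $\Omega$ be the event that this subarray lies in $D$ for all $2^{|S|}$ choices of labels from $\{0,1\}$. Applying (E2) once for each $y$ gives
$$\mathbb P(\Omega)\ge\mathbb P(Y\in D)^{2^{|S|}}>0.\tag{7}$$

*Step 3: recovering the original array.* Write $\beta^n$ for $\beta$ with every letter labelled $n$. Define an array from $T$ as follows. First put $\xi_\alpha=T_\alpha$ and
$$\xi_{\alpha x\beta z\gamma}=T_{\alpha x\beta^1\gamma^0},\qquad\xi_{\alpha z\beta x\gamma}=T_{\alpha z\beta^1\gamma^0}.\tag{8}$$
In particular, $Y'$ is the subarray of $T$ with all labels $1$. Then draw $Y$ with law $\mathsf e(Y')$ given $T$. This leaves the entries $\xi_\alpha$ unchanged. We claim that the result has the law of the original array.

The pair $(Y,Y')$ has the correct law, since the joining in (6) is symmetric. Add the remaining nodes one at a time, parents first, and suppose the law is correct so far. The next node has the form (8) with $\gamma$ nonempty. Let $y$ be its last letter and $c$ its value. Name the following families of nodes already present:

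- $\xi$ consists of the nodes taken from $T$ that do not contain $y$;
- $\xi'$ consists of the nodes of $Y'$ not containing $y$, and $a'$ of those ending in $y$;
- $\xi^\circ$ and $a^\circ$ are the corresponding nodes of $Y$;
- $a$ consists of the nodes taken from $T$ that end in $y^0$.

Here the nodes of $Y'$ are read as words of $T$. In the original tree, the nodes owned by $y$ are $a^\circ$, $a$ and $c$, and the nodes not containing $y$ are $\xi$ and $\xi^\circ$. By Lemma 2.5 we must check two things:

1. $(a,c,a^\circ)$ is the $m$-limit prescribed by the original rule, given $(\xi,\xi^\circ)$;
2. the law of $c$ given all earlier nodes equals its law given $(\xi,\xi^\circ,a^\circ,a)$.

By (P1) for $T$ and Lemma 2.7(a), we may regard $(a,c)$ as a projection of the twin $a^0$ over $\xi$, and $a'$ as a projection of $a^1$. The parents of $a'$ lie in $\xi'$. Given $T$, the pair $(\xi^\circ,a^\circ)$ has law $\mathsf e(\xi',a')$. So the first assertion is Lemma 2.7(b).

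For the second, conditioning on $Y$ gives no information about $T$ beyond $Y'$. Hence, by (P2) for $T$, the law of $c$ given all earlier nodes is its law given $(\xi,a',a)$. By Lemma 2.7(c), this is its law given $(\xi,\xi^\circ,a^\circ,a)$. The claim follows.

*Conclusion.* On $\Omega$, all full entries in (8) lie in $E$, and $Y'\in D$. Almost surely on the event $Y'\in D$ we have $\mathsf e(Y')(D)>0$. So by (7), the probability in (5) is at least $\mathbb E[1_\Omega\,\mathsf e(Y')(D)]>0$. ∎

### 2.7. Proof of part (ii)

Let $B_1,\dots,B_n$ be finite sets, possibly empty. Define $F_{B_1,\dots,B_n}(y_1,\dots,y_{n+1})$ to be the indicator of the following condition, in which $B_{n+1}=\emptyset$:
$$u_{i_1}\cdots u_{i_k}\in A\quad\text{whenever }k\ge1,\ \ i_1<\dots<i_k\le n+1,\ \ u_i\in B_i\cup\{y_i\}.$$
Call the tuple *admissible* if $p(F_{B_1,\dots,B_n})>0$. The empty tuple is admissible, since its function is $1_A$ and $p(1_A)=m(A)$.

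Two operations preserve admissibility.

- Appending an empty set replaces $F$ by $F^+$. This is allowed by Proposition 2.8.
- Adding $b$ to $B_i$, for $i\le n$, replaces $F$ by $F\cdot F|_{y_i=b}$. By Proposition 2.6, this is allowed for some $b\notin B_i$.

Alternate between appending a set and enlarging each existing set. Every $B_i$ becomes infinite. Each product $b_{i_1}\cdots b_{i_k}$ occurs in the definition of some admissible $F$. That function is not identically zero, so the product lies in $A$. ∎

### 2.8. Proof of part (i)

We use the Main Theorem of [LS]: *a subset of a countably infinite abelian group with positive upper Banach density contains a sum of $k$ infinite sets.*

Fix $\varepsilon$ with $(1-\delta)^r<\varepsilon<1/k!$. Let $\pi\colon G\to\Gamma$ be the abelianisation, written additively. The group $\Lambda=G\times G$ acts on $G$ by $(g,h)t=gth^{-1}$. Put $s(g,h)=\pi(g)-\pi(h)$ and $U=\ker s$, and fix a section $\gamma\mapsto\lambda_\gamma$ of $s$. Note that $\pi(\lambda t)=s(\lambda)+\pi(t)$.

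*Step 1: the translates.* Let $X=\{0,1\}^\Lambda$, with the shift action for which $\iota(t)=(1_A(\lambda t))_\lambda$ is equivariant. The measure $\mu=\iota_*m$ is invariant. The cylinder $E=\{\xi:\xi(1)=1\}$ satisfies $\iota^{-1}E=A$ and $\mu(E)=\delta$.

Let $\mathsf e$ denote the ergodic decomposition for $U$. The $U$-invariant set $Q=\{\xi:\mathsf e(\xi)(E)\ge\delta\}$ has positive measure. Applying the mean ergodic theorem $r$ times, the iterated average of $\mu(Q\setminus\bigcup_iu_i^{-1}E)$ over $u_1,\dots,u_r\in U$ is
$$\int_Q(1-\mathsf e(\xi)(E))^r\,d\mu(\xi)<\varepsilon\mu(Q).$$
So we can choose $E'=\bigcup_iu_i^{-1}E$ such that $\mathsf e(\xi)(E')>1-\varepsilon$ on a set of positive measure. The set $A'=\iota^{-1}E'$ is a union of $r$ translates of the required form.

*Step 2: a dense set in $\Gamma$.* Fix a Følner sequence $(\Psi_n)$ in $\Gamma$. Since $U$ is normal, $\mathsf e(\lambda\xi)=\lambda\mathsf e(\xi)$ almost surely. By Fatou's lemma, for a positive measure set of $\xi$ the set
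$$R=\{\gamma\in\Gamma:\mathsf e(\xi)(\lambda_\gamma^{-1}E')>1-\varepsilon\}$$
has positive upper density along $(\Psi_n)$. It does not depend on the section. Choose such a $\xi\in\operatorname{supp}\mu$ that is generic for $\mathsf e(\xi)$ along a Følner sequence of $U$.

For every finite $L\subset s^{-1}(R)$, genericity gives a finite $\Theta\subset U$ such that, for each $\lambda\in L$, more than a proportion $1-\varepsilon$ of the $u\in\Theta$ have $\lambda u\xi\in E'$. These conditions define a clopen neighbourhood of $\xi$. Hence the following holds for all $t$ in a set of positive mean: the law $\rho$ of $ut$, for $u$ uniform in $\Theta$, satisfies
$$\rho(\lambda^{-1}A')>1-\varepsilon\qquad(\lambda\in L).\tag{9}$$
This law is supported on $\pi^{-1}(\pi(t))$.

*Step 3: the means.* Suppose first that $\Gamma$ is infinite. Take finite sets $K_n\uparrow\Lambda$ and $V_n\uparrow\Gamma$ with $0\in V_n$, and put $W_n=\Psi_n+V_n$. Choose $\rho_n$, supported on a fibre $\pi^{-1}(\tau_n)$, that satisfies (9) for
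$$L_n=s^{-1}(R)\cap\{\lambda\lambda_\gamma:\lambda\in K_n,\ \gamma\in W_n\}.$$
A set of positive mean meets infinitely many fibres, so we may take the sets $\tau_n+W_n$ pairwise disjoint. The set $A^*=\bigcup_n(\tau_n+(R\cap\Psi_n))$ has positive upper Banach density. By [LS], it contains $C_1+\dots+C_k$ for some infinite sets $C_j$.

Fix $l$ and an element $d_0\in\sum_{j\ne l}C_j$. For $c\in C_l$, define $n=n(c)$ by $c+d_0\in\tau_n+\Psi_n$. Then $n(c)\to\infty$ as $c$ leaves finite sets. The measure $\rho^c=\lambda_{c-\tau_n}\rho_n$ is supported on $\pi^{-1}(c)$. Let $m_l$ be a limit of these measures along a nonprincipal ultrafilter on $C_l$. It is a diffuse mean concentrated on $\pi^{-1}(C_l)$.

Now fix $x_j\in\pi^{-1}(C_j)$ for $j\ne l$. Then $x_1\cdots x_k=\lambda x_l$ for a fixed $\lambda\in\Lambda$ with $s(\lambda)=d:=\sum_{j\ne l}\pi(x_j)$. When $n=n(c)$ is large, $\lambda$ lies in $K_n$, and both $c$ and $c+d$ lie in $\tau_n+W_n$. Since $c+d\in A^*$, disjointness gives $c+d-\tau_n\in R$. Thus $\lambda\lambda_{c-\tau_n}\in L_n$, and (9) yields
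$$\int1_{A'}(x_1\cdots x_k)\,dm_l(x_l)\ge1-\varepsilon.\tag{10}$$

If $\Gamma$ is finite, take $W_n=\Gamma$ and singletons $C_j=\{c_j\}$ with $\sum_jc_j\in R$. Choose the $\rho_n$ so that their supports leave every finite set, and let $m_l$ be a cluster point of $(\lambda_{c_l-\tau_n}\rho_n)_n$. These means are diffuse, and (10) follows in the same way.

*Conclusion.* Let $F=1_{A'}(x_1\cdots x_k)$, with the means $m_1,\dots,m_k$. By (3) and (10), each full entry of its array equals $1$ with probability at least $1-\varepsilon$. Hence $p(F)\ge1-k!\,\varepsilon>0$, and Proposition 2.6 gives the sets $B_i$. ∎

### 2.9. Comments on the proof

*What remains open.* Minimal almost periodicity is used only through Lemma 2.4, but it cannot simply be dropped from Proposition 2.8. In $\mathbb Z$, let $F(y,w)=1$ if $|w|\le|y|$, or if $y\ne0$ and $w/y\bmod1\in[2/5,3/5]$. Then $p(F)=1/5$. Suppose $F(y,x+z)=1$ on an infinite box, and choose elements with $|x'|,|z'|\ll|y|\ll|x|\ll|z|$. Then $x/y$, $z/y$ and their sum all lie close to $[2/5,3/5]$ modulo $1$, which is impossible. A full answer to the Question by this method would therefore need an induction hypothesis stronger than $p(F)>0$.

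*Relation to earlier work.* The reformulation through iterated limits in both orders is used for two sets in [MRR], and the greedy step in Proposition 2.6 is modelled on the Erdős cubes of [KMRR1]. Adding one variable at a time by sampling follows [LS]. For a single order, our array is the iterated product of means, known in model theory as the Morley product. Relative products over invariant $\sigma$-algebras, combined with Cauchy–Schwarz, are as in [HK]. To our knowledge, the new ingredients are the coupling of all orders in Lemma 2.5 and its description by twins in Lemma 2.7 and Proposition 2.8.
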